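# The Competition Complexity of Online Allocation: Tight Prophet Inequalities for Matchings, Matroids and Combinatorial Auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller who must answer each buyer on arrival may earn only half the welfare of a prophet who sees all values in advance. More buyers close this gap quickly. Brustle et al. showed that, for a single item, $\Theta(\log\log\frac1\varepsilon)$ independent copies of the market are necessary and sufficient to obtain a $1-\varepsilon$ fraction of the prophet's welfare on one copy. For bipartite matching and XOS combinatorial auctions their upper bound is $O(\log\frac1\varepsilon)$, which leaves an exponential gap.

We close both gaps, and they close at opposite ends. For edge-weighted bipartite matching, $\Theta(\log\log\frac1\varepsilon)$ copies are needed, whatever the numbers of buyers and items. For XOS buyers the answer lies between $\ln\frac1\varepsilon$ and $\lceil\ln\frac1\varepsilon\rceil+2$.

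Both upper bounds, like those of Eden et al., cover a benchmark one item at a time and compare values by their quantiles. We also prove tight bounds of $\Theta(\log\frac1\varepsilon)$ for subadditive buyers and $\Theta(\log\log\frac1\varepsilon)$ for matroids.

## 1 Introduction

Many markets cannot wait for all their participants. Buyers come one at a time, and a sale cannot be undone. Prophet inequalities measure what this costs, by comparing an online seller who knows only the value distributions with the best allocation in hindsight. The tight ratio is $1/2$ for one item. It is also $1/2$ for matroids [21], and for matchings and XOS valuations [18]. By this measure all these markets are equally hard.

Bulow and Klemperer [8] suggest a different measure: how many more buyers does the weaker seller need in order to catch up? Eden, Feldman, Friedler, Talgam-Cohen and Weinberg [12] named this quantity the *competition complexity*, and bounded it for the revenue of VCG with several items.

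**Competition complexity of online allocation.** Brustle, Correa, Dütting and Verdugo [7] posed the question for an online seller of one item with i.i.d. buyers. Brustle, Correa, Dütting, Ezra, Feldman and Verdugo [6] treated non-identical buyers. In their model the seller faces $k$ independent copies of the buyer sequence, with the supply unchanged, and competes with a prophet who has one copy. For one item the loss falls doubly exponentially in $k$. For matchings and XOS auctions they proved only an exponential rate. Whether the doubly exponential rate survives with many items was left open.

### 1.1 Our Results and Techniques

Let $k(\varepsilon)$ be the number of copies needed to guarantee a $1-\varepsilon$ fraction of the prophet's welfare.

**Theorem.** *The following bounds hold for independent buyers with arbitrary distributions.*

- *For unit-demand buyers, that is, for edge-weighted bipartite matching, $k(\varepsilon)=\Theta(\log\log\frac1\varepsilon)$.*
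- *For XOS buyers, $\ln\frac1\varepsilon\le k(\varepsilon)\le\lceil\ln\frac1\varepsilon\rceil+2$.*
- *For subadditive buyers, $k(\varepsilon)=\Theta(\log\frac1\varepsilon)$. For general monotone valuations no finite number suffices.*
- *For single-parameter buyers under a matroid constraint, $k(\varepsilon)=\Theta(\log\log\frac1\varepsilon)$.*

The two $\Omega(\log\log\frac1\varepsilon)$ bounds are inherited from the single-item case. To our knowledge, the upper bounds for matchings, matroids and subadditive buyers are new, as are the lower bound and the leading constant for XOS.

**Our techniques.** The matching result is the hardest. Its proof has three steps.

**Step One: A Benchmark in Quantile Space.** Eden et al. split their benchmark into one term per item. They compare values by quantile, so that different items behave alike, and then use extra bidders to cover each term. We treat the prophet's welfare in a similar way. An item that insists on a buyer above quantile $p$ is disappointed by the prophet with probability exactly $p$, whatever its value distribution. One schedule of thresholds $p,p^2,p^4,\dots$ can therefore serve all items.

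**Step Two: Keeping Failures Sparse.** An item may stay unsold because its buyer took something else, and it should not lower its threshold for that reason. We lower a threshold only when a canonical offline matching of the recent buyers fails to cover the item. Failures can be strongly correlated. We show that doubling the buyers nevertheless gives the number of failures an exponential tail. As a result, few items compete for any one buyer.

**Step Three: Blocking Needs Many Witnesses.** An item that stays unsold for many rounds, with few failures, was blocked by exponentially many other items. We defer revealing the outcome of an opening phase, and show that so large a connected set is unlikely to have survived it.

**Incentive and computational remarks.** Let $V_t(R)$ be the optimal online welfare obtainable from items $R$ after arrival $t$. The optimal algorithm lets buyer $t$ choose a bundle $S\subseteq R$ at price $V_t(R)-V_t(R\setminus S)$. All our upper bounds are therefore attained by truthful dynamic posted prices. For unit-demand buyers these are item prices. We make no claim about running time.

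### 1.2 Related Work

**Other Competition Complexity Results.** The closest work is [6], described above. Cruz-Ossa, Perez-Salazar and Verdugo [10] analyze single-threshold rules for selecting several i.i.d. values, and ask about non-identical values. Our matroid theorem gives the worst-case order for that question. For revenue, the bounds of [12] were sharpened in [5, 11], and the $1-\varepsilon$ version was studied in [16]. Recent work includes [2, 20].

**Related Techniques.** Resampling the other buyers is a standard device [18, 13], and Lemma 2.3 is the attenuation argument of Alaei [1]. Separating frequent from rare edges comes from stochastic matching; see [4]. Claim 4.3 uses the minimum-norm base of Fujishige [19]. Claim 4.4 is in the spirit of Talagrand's control by several points [22]. Step Three combines witness arguments from load balancing [23] with Beck's shattering argument [3]. The lower bound uses partition systems as in Feige [14]. Section 5 relies on the theorem of Correa and Cristi [9] and adapts arguments from [17] and [21].

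### 1.3 Organization

Section 2 sets up the model and the benchmark. Section 3 is a warm-up that settles XOS buyers. Section 4 proves the result for matchings. Section 5 treats subadditive buyers and matroids, and Section 6 lists open questions. Three auxiliary claims are proved in the appendices.

## 2 Preliminaries

There are $m$ items and $n$ buyers. Buyer $i$ draws a monotone valuation $v_i$, with $v_i(\emptyset)=0$, independently from a known distribution. A valuation is:

- *unit-demand* if $v(S)=\max_{j\in S}v(\{j\})$;
- *XOS* if it is a maximum of nonnegative additive functions;
- *subadditive* if $v(S\cup T)\le v(S)+v(T)$.

Each class contains the previous one. A *block* is a fresh draw of all $n$ buyers, who arrive in the order $1,\dots,n$. Let $\mathrm{OPT}$ be the expected maximum welfare of one block. An online algorithm sees each valuation on arrival and irrevocably gives that buyer some unsold items.

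**Competition Complexity.**

**Definition 2.1** ([6]). For a class of instances, $k(\varepsilon)$ is the least $k$ such that every instance in the class has an online algorithm on $k$ consecutive blocks with expected welfare at least $(1-\varepsilon)\mathrm{OPT}$.

**Theorem 2.2** ([7, 6]). *For a single item, $k(\varepsilon)=\Theta(\log\log\frac1\varepsilon)$.*

**Discrete vs. Continuous Distributions.** We assume finite supports. Both $\mathrm{OPT}$ and the optimal online welfare are continuous under $L^1$ approximation of the valuations, so the results extend to all integrable distributions.

**The Quantile Benchmark.** Suppose the valuations are XOS. For each profile, fix an optimal allocation $(S_1,\dots,S_n)$ of all the items, and for each $i$ fix one of her additive functions that attains $v_i(S_i)$. The *weight* $W_j$ of $j\in S_i$ is its value under that function. Thus $v_i(T)\ge\sum_{j\in T}W_j$ for all $T\subseteq S_i$.

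Write $W_j=\omega_j(q_j)$, where $\omega_j$ is nondecreasing and the *quantile* $q_j$ is uniform on $(0,1)$. Atoms are split at random, and we set $\omega_j(0)=0$. Then
$$\mathrm{OPT}=\sum_j\int_0^1\omega_j(q)\,dq. \tag{1}$$

To form the *proposal* of an arriving buyer $i$, keep her valuation, resample the other $n-1$, and output $S_i$ with its quantiles. Proposals are independent across arrivals. For every item $j$ and measurable $A\subseteq(0,1)$,
$$\sum_{i=1}^n\Pr[i\text{ proposes }j\text{ with quantile in }A]=|A|. \tag{2}$$

**Lemma 2.3** (Opening). *For every integer $c\ge2$, an online algorithm on $c$ blocks can grant proposed items so that each item is sold with quantile in $A$ with probability exactly $|A\cap[1/c,1]|$, for every $A$.*

**Proof.** Let $\phi$ be the unconditional probability that $j$ is unsold when the current buyer arrives. If $j$ is unsold and she proposes it with quantile at least $1/c$, grant it with probability $1/(c\phi)$. Her proposal is independent of the past, so each such proposal is granted with probability exactly $1/c$. By (2), the total probability of sale never exceeds $1-1/c$. Hence $\phi\ge1/c$ throughout, and the rule is well defined. Summing (2) over the $c$ blocks proves the lemma. ∎

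## 3 Warm-up: XOS Buyers

**Theorem 3.1.** *For XOS buyers, $\ln\frac1\varepsilon\le k(\varepsilon)\le\lceil\ln\frac1\varepsilon\rceil+2$.*

### 3.1 Covering the Benchmark

Apply Lemma 2.3 with $c=2$. In the remaining $k-2$ blocks, grant every proposed item that is unsold.

Fix an item $j$, and let $g$ be the density of the quantile at which it is sold. By (2), a block contains no proposal for $j$ with probability at most $1/e$. So $j$ is unsold after $2+b$ blocks with probability at most $e^{-b}/2$. It follows that
$$g\ge1\text{ on }[\tfrac12,1],\qquad g\le\sum_{b\ge0}\frac{e^{-b}}2<1\text{ on }[0,\tfrac12),\qquad\int_0^1g\ge1-\frac{e^{2-k}}2.$$
Since $\omega_j$ is nondecreasing and nonnegative,
$$\int_0^1(g-1)\,\omega_j\ \ge\ \omega_j(\tfrac12)\int_0^1(g-1)\ \ge\ -\frac{e^{2-k}}2\,\omega_j(\tfrac12)\ \ge\ -e^{2-k}\int_0^1\omega_j.$$
Summing over items and using (1), the welfare is at least $(1-e^{2-k})\mathrm{OPT}$. This proves the upper bound.

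### 3.2 Example Where the Single-Item Rate Fails

Let $\Theta=[N]^n$. The items are all functions $x:\Theta\to[n]$, and $\mu$ is the uniform probability measure on them. Put $H_{i,\theta}=\{x:x(\theta)=i\}$. Buyer $i$ draws a uniform type $t_i\in[N]$ and has the XOS valuation
$$v_i(T)=\max_{\theta:\ \theta_i=t_i}\mu(T\cap H_{i,\theta}).$$
The prophet takes $\theta=(t_1,\dots,t_n)$. The sets $H_{i,\theta}$ then partition the items, so $\mathrm{OPT}=1$.

Consider any online algorithm on $k$ blocks. When a buyer is served, record a $\theta$ that attains her value for her bundle. The welfare is at most the measure of the union of the $kn$ recorded sets $H_{i,\theta}$.

A buyer can repeat an earlier $\theta$ only if her fresh type equals its $i$th coordinate. So all recorded $\theta$ are distinct with probability at least $1-(kn)^2/N$. In that case the recorded sets are independent under $\mu$, each of measure $1/n$. The expected welfare is therefore at most
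$$1-\Big(1-\frac{(kn)^2}N\Big)\Big(1-\frac1n\Big)^{kn}.$$
Letting $N\to\infty$ and then $n\to\infty$ gives $1-e^{-k}$. This completes the proof of Theorem 3.1. ∎

The example also rules out general monotone valuations. Let $v_i(T)=1$ if $T$ contains some $H_{i,\theta}$ with $\theta_i=t_i$, and $v_i(T)=0$ otherwise. Then $\mathrm{OPT}=n$. Sets with distinct $\theta$ intersect, so for fixed $k$ the online welfare is at most $1+o(1)$ as $N\to\infty$.

## 4 Main Result: A Doubly Exponential Rate for Matchings

**Theorem 4.1.** *For unit-demand buyers, $k(\varepsilon)=\Theta(\log\log\frac1\varepsilon)$.*

We add $m$ buyers with value zero to each block; the algorithm simulates them. The optimal allocation may then be taken to be a matching that covers all items. Each proposal names at most one item, and its weight is the proposer's value for that item.

**Lemma 4.2** (Main lemma for matchings). *For all small enough $\varepsilon$, there is an online matching algorithm on $O(\log\log\frac1\varepsilon)$ blocks with the following property. Each item $j$ contributes at least $\omega_j(Q_j)$ to the welfare, for a random variable $Q_j\in[0,1]$ with*
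$$\Pr[Q_j<x]\le x\qquad\text{for all }x\in[\varepsilon,1].$$

**Proof of Theorem 4.1** (from Lemma 4.2). The variable $Q_j$ stochastically dominates $q\cdot\mathbb 1[q\ge\varepsilon]$, where $q$ is uniform. So item $j$ contributes at least $\int_\varepsilon^1\omega_j\ge(1-\varepsilon)\int_0^1\omega_j$ in expectation. Summing and using (1) gives the upper bound. The lower bound follows from Theorem 2.2. ∎

For the rest of the section assume $\varepsilon\le1/16$, and set
$$Z=\lceil3\ln\tfrac1\varepsilon\rceil,\qquad p_s=16^{-2^s},\qquad L_s=8Z/p_s.$$
Let $\ell$ be the least index with $p_{\ell+1}<\varepsilon$. Let $K$ be the least integer with $(5/4)^K\ge3^\ell Z$. Finally, put
$$D=L_0+11ZK\ell,\qquad\Delta=KZD.$$
The numbers $\ell$, $K$ and $\log\Delta$ are all $O(\log\log\frac1\varepsilon)$.

### 4.1 Lists and Failures

Fix a *level* $s\in\{0,\dots,\ell\}$. Let $y_{ij}$ be the probability, given $v_i$, that buyer $i$ proposes $j$ with quantile at least $p_s$. Then $\sum_jy_{ij}\le1$.

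Her *$s$-list* is a random set of at most $L_s$ items that contains each $j$ with probability $\min(1,L_sy_{ij})$. Such a random set exists because these probabilities sum to at most the integer $L_s$. Different buyers draw their lists independently. Two facts are immediate.

- A buyer with $j$ on her $s$-list values it at least $\omega_j(p_s)$.
- By (2), the expected number of $s$-lists in a block that contain $j$ is at most $L_s$.

Call $j$ *$s$-rich* if $\sum_i\mathbb E\big[y_{ij}\mathbb 1[y_{ij}<1/L_s]\big]\ge p_s$, and *$s$-poor* otherwise.

A rich item lies on at least $8Z$ of a block's $s$-lists in expectation. By the Chernoff bound, it lies on fewer than $Z$ with probability at most $e^{-Z}$.

A poor item is matched by the prophet, with probability at least $1-2p_s$, to a buyer with $y_{ij}\ge1/L_s$. Such a buyer lists it with certainty.

The prophet's matching may react wildly to a single buyer. The next claim replaces it by a stable fractional matching.

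**Claim 4.3.** *There is a rule that assigns a vector $x(\mathcal W)\in[0,1]^m$ to every finite collection $\mathcal W$ of lists, such that:*

1. *for every set $S$ of items, at least $\sum_{j\in S}x_j(\mathcal W)$ lists of $\mathcal W$ meet $S$;*
2. *adding a list decreases no coordinate, and increases their sum by at most $1$;*
3. *if $\mathcal W$ consists of the $s$-lists of one block, then $\mathbb E\,x_j(\mathcal W)\ge1-2p_s$ for every $s$-poor $j$.*

We also need a tail bound that does not depend on the number of buyers.

**Claim 4.4.** *Let $f$ be a function on collections of lists such that adding a list decreases $f$ by an amount in $[0,1]$. Let $\mathcal W,\mathcal W'$ be the $s$-lists of two independent blocks. Then*
$$\mathbb E\,e^{f(\mathcal W\cup\mathcal W')}\le e^{\mathbb Ef(\mathcal W)}.$$

Collections are counted with multiplicity. Both claims are proved in Appendix A.

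A *round* consists of eight blocks, grouped into four pairs. An item $j$ is *$s$-short* in a pair if it is $s$-poor and $x_j<1/2$, where $x$ is computed from the $s$-lists of that pair. It *$s$-fails* in a round if it is $s$-short in all four pairs. These notions depend only on the lists.

**Lemma 4.5.** *In any round:*

1. *each item $s$-fails with probability at most $p_{s+1}$;*
2. *for a fixed set $T$ with $|T|\le L_{s+1}$, at most $11Z$ items of $T$ $s$-fail, except with probability at most $4e^{-Z}$;*
3. *if $S$ is any set of $s$-poor items that do not $s$-fail, then at least $|S|/2$ of the round's $s$-lists meet $S$.*

**Proof.** By Claim 4.3 and Markov's inequality, an item is $s$-short in a pair with probability at most $4p_s$. Since $p_s\le1/16$, we have $(4p_s)^4\le p_s^2=p_{s+1}$. This proves part 1.

For part 2, let $T_0$ be the set of $s$-poor items of $T$. Let $T_a$ be the set of items of $T_{a-1}$ that are $s$-short in pair $a$. Condition on $T_{a-1}$ and apply Claim 4.4 to $f=\sum_{j\in T_{a-1}}(1-x_j)$. Except with probability $e^{-Z}$,
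$$|T_a|\le2f\le4p_s|T_{a-1}|+2Z.$$
Four applications give $|T_4|\le p_{s+1}|T|+\frac83Z\le11Z$.

For part 3, assign each item of $S$ to a pair in which $x_j\ge1/2$. Apply Claim 4.3(1) in each pair and add. ∎

### 4.2 The Algorithm

Every item has a level, initially $0$. Levels are updated for all items, including those already sold or withdrawn.

> **Opening phase.** Run Lemma 2.3 with $c=16$. Then, for $\lceil2\ln(4e\Delta)\rceil$ more blocks, grant every proposal of an unsold item with quantile at least $p_0=1/16$. The set $R$ of unsold items stays *on sale*.
>
> **Main phase.** Run $K$ rounds as follows.
>
> 1. Each arriving buyer draws her lists for levels $0,\dots,\ell$. Her *menu* is the set of all items, on sale or not, that lie on her list for their current level.
> 2. If her menu has more than $D$ items, she is *overloaded*. She gets nothing, and every item on her menu is withdrawn from sale.
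> 3. Otherwise she gets a lowest-level item among those on her menu that are on sale, if there is one.
> 4. At the end of the round, withdraw every item that is rich for its level but appeared on fewer than $Z$ menus in this round.
> 5. Then move every item of level $s\le\ell$ that $s$-failed in this round up one level. Withdraw the items that reach level $\ell+1$.

The algorithm uses $O(\log\Delta+K)=O(\log\log\frac1\varepsilon)$ blocks.

A proposal names at most one item. By (2), a block therefore has no proposal of quantile at least $p_0$ for any item of a set $T$ with probability at most $e^{-15|T|/16}$. Hence
$$\Pr[T\subseteq R]\le(4e\Delta)^{-|T|}\qquad\text{for every fixed }T. \tag{3}$$
Levels, menus and overloading depend only on the lists of the main phase, so they are independent of $R$.

### 4.3 Proof of Main Lemma (4.2) for Matchings

Call an item *spoiled* if it ever meets the condition for withdrawal in step 2 or step 4.

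**Claim 4.6.** *For small enough $\varepsilon$, each item is spoiled with probability at most $\varepsilon/4$.*

**Proof.** Fix a buyer and condition on her lists. The earlier rounds are independent of them. An item of level $s\ge1$ on her menu belongs to her $s$-list, and it $(s-1)$-failed in an earlier round. Apply Lemma 4.5(2) to each level and each earlier round. Her menu has at most $L_0+11ZK\ell=D$ items, except with probability at most $4K\ell e^{-Z}$.

The expected number of main-phase buyers who have $j$ on some list is at most $8K(\ell+1)L_\ell$, and $L_\ell\le8Z/\varepsilon$. Step 4 applies to $j$ with probability at most $e^{-Z}$ in each round. So $j$ is spoiled with probability at most
$$\Big(8K(\ell+1)\cdot\frac{8Z}\varepsilon\cdot4K\ell+K\Big)e^{-Z}\le\varepsilon^2\operatorname{polylog}\tfrac1\varepsilon.\qquad∎$$

**Claim 4.7.** *Each item is still on sale after round $K$ with probability at most $e^{-Z}$.*

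**Proof.** Define a directed graph on the items. For each item $j'$ and each round, take the first $Z$ buyers of that round who have $j'$ on their menus, or all of them if there are fewer. For each of these buyers who is not overloaded, draw arcs from $j'$ to all items on her menu. The graph depends only on the lists, and its out-degrees are at most $\Delta$.

Suppose $j$ is on sale after round $K$. Let $C$ be the set of items reachable from $j$ by paths inside $R$. We show that $|C|\ge Z$. Assume instead that $|C|<Z$.

Let $j'\in C$ be on sale after round $b$. No buyer of round $b$ with $j'$ on her menu was overloaded. Each such buyer therefore took another item of $R$, whose level was at most that of $j'$. The first $Z$ of these buyers would take distinct items of $C$. So there are fewer than $Z$ of them, and all of them took items of $C$. Since step 4 did not withdraw $j'$, it was poor for its level in round $b$.

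Let $n_b(s)$ count the items of $C$ that are on sale and have level at most $s$ after round $b$. Put
$$\Psi_b=\max_{0\le s\le\ell}3^{-s}n_b(s).$$
Choose $s$ attaining this maximum, and let $N=n_b(s)$. Let $u$ be the number of these $N$ items whose level during round $b$ was below $s$. There are two cases.

**Case (1): $u\ge N/2$.** Then $n_{b-1}(s-1)\ge N/2$, so $\Psi_{b-1}\ge\frac32\Psi_b$.

**Case (2): $u<N/2$.** More than $N/2$ of the items had level $s$ during round $b$, were $s$-poor, and did not $s$-fail. By Lemma 4.5(3), at least $N/4$ buyers had one of them on their menus. These buyers took distinct items of $C$ of level at most $s$. The items they took were on sale after round $b-1$ but not after round $b$. So $n_{b-1}(s)\ge\frac54N$, and $\Psi_{b-1}\ge\frac54\Psi_b$.

Since $\Psi_K\ge3^{-\ell}$, we obtain $|C|=\Psi_0\ge(5/4)^K3^{-\ell}\ge Z$, a contradiction.

Thus $R$ contains an out-tree with $Z$ vertices rooted at $j$. Now reveal the lists first and $R$ afterwards. There are at most $4^Z$ shapes of ordered trees on $Z$ vertices, so the graph has at most $(4\Delta)^Z$ such out-trees. By (3), the probability that $R$ contains one of them is at most $e^{-Z}$. ∎

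**Proof of Lemma 4.2.** If $j$ is sold in the opening phase, let $Q_j$ be the quantile of the granted proposal. If it is sold at level $s$ of the main phase, let $Q_j=p_s$. Otherwise let $Q_j=0$. In each case $j$ contributes at least $\omega_j(Q_j)$.

For $x\ge p_0$, Lemma 2.3 gives $\Pr[Q_j\ge x]\ge1-x$.

For $\varepsilon\le x<p_0$, choose $s\le\ell$ with $p_{s+1}<x\le p_s$. If $Q_j<x$, then one of the following occurs:

- $j$ is spoiled;
- $j$ is on sale after round $K$;
- $j\in R$ and $j$ $s$-fails in some round.

By independence, (3) and Lemma 4.5(1), the last event has probability at most $Kp_{s+1}/(4e\Delta)\le x/2$. By Claims 4.6 and 4.7, the first two have total probability at most $\varepsilon/2\le x/2$. ∎

## 5 Generalizations: Subadditive Buyers and Matroids

In these two settings the prophet's welfare has no ready division among items. We instead fix a target for each unit of supply. A constant number of blocks earns a surplus over the targets, and the remaining blocks sell what is left at or near its target.

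### 5.1 Subadditive Buyers

**Theorem 5.1.** *For subadditive buyers, $\ln\frac1\varepsilon\le k(\varepsilon)\le14+\lceil14\ln\frac1\varepsilon\rceil$.*

We use two known facts. The first holds with any constant above $6$ in place of $7$.

**Theorem 5.2** (Correa and Cristi [9]). *For independent buyers with monotone subadditive valuations and finite supports, some online algorithm obtains at least $1/7$ of the expected maximum welfare of those same buyers.*

The second is a Bayesian form of Feige's rounding theorem [15]. Appendix B proves it by the argument of [17].

**Claim 5.3.** *Let the pairs $(u_i,S_i)$ be independent and finitely supported, where $u_i$ is a monotone subadditive valuation and $S_i$ is a bundle. Suppose $\sum_i\Pr[j\in S_i]\le1$ for every $j$. Then the expected maximum welfare is at least $\frac12\sum_i\mathbb E\,u_i(S_i)$.*

**Proof of Theorem 5.1.** The lower bound follows from Theorem 3.1.

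For the upper bound, choose randomized rules $v_i\mapsto S_i$ that maximize $\sum_i\mathbb E\,v_i(S_i)$ subject to $\sum_i\Pr[j\in S_i]\le1/14$ for every $j$. Linear programming duality gives item prices $\lambda_j\ge0$ with two properties. Each $S_i$ maximizes $v_i(S)-\lambda(S)$, and the constraint for $j$ is tight whenever $\lambda_j>0$. Put $U=\sum_i\mathbb E[v_i(S_i)-\lambda(S_i)]$. Then
$$\mathrm{OPT}\le U+\lambda([m]).$$

Define $u_i(T)=\max_{T'\subseteq T}\big(v_i(T')-\lambda(T')\big)$. This valuation is monotone and subadditive. By Claim 5.3, the expected maximum $u$-welfare of $14$ blocks is at least $7U$. Run the algorithm of Theorem 5.2 for the valuations $u_i$ on these blocks, and hand each buyer only a maximizing subset $T'$ of her bundle. The expected welfare is at least $U$ plus the expected price of the items handed out.

In the remaining blocks, give each buyer the unsold part $T$ of her bundle $S_i$. By subadditivity and the optimality of $S_i$,
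$$v_i(T)\ge v_i(S_i)-v_i(S_i\setminus T)\ge\lambda(T).$$
An item of positive price survives each such block with probability at most $e^{-1/14}$. It therefore survives them all with probability at most $\varepsilon$. The total expected welfare is at least $U+(1-\varepsilon)\lambda([m])\ge(1-\varepsilon)\mathrm{OPT}$. ∎

### 5.2 Matroid Constraints

Now each buyer is an element $e$ of a matroid $\mathcal M$ and has a single nonnegative value. We delete any loops. The algorithm may accept at most one copy of each element, and the accepted elements must be independent. The prophet takes a maximum-weight independent set in one block.

**Theorem 5.4.** *For matroid constraints, $k(\varepsilon)=\Theta(\log\log\frac1\varepsilon)$.*

For weights $w\ge0$ and an independent set $I$, let $\mathrm{val}(w;I)$ be the maximum weight of an independent set of $\mathcal M/I$. With $A_t=\{e:w_e>t\}$, it equals $\int_0^\infty\mathrm{rank}_{\mathcal M/I}(A_t\setminus I)\,dt$. So for $e\notin\mathrm{span}(I)$,
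$$\pi_w(e\mid I):=\mathrm{val}(w;I)-\mathrm{val}(w;I+e)=\int_0^\infty\mathbb 1[e\in\mathrm{span}(I\cup A_t)]\,dt.$$
This formula shows that $\pi_w(e\mid I)$ is nondecreasing in $w$ and in $I$, and is at least $w_e$. It also shows that
$$\sum_{e\in J}\pi_w(e\mid I)\le\mathrm{val}(w;I)\qquad\text{for every }J\text{ independent in }\mathcal M/I. \tag{4}$$

The algorithm draws a private sample $a$ of one block's values and uses it as the vector of targets. Let $X$ be the coordinatewise maximum of $15$ fresh blocks, and define
$$T_e=\pi_X(e\mid\emptyset),\qquad\mu_e=\mathbb E[(a_e-T_e)^+\mid a],\qquad U=\sum_e\mathbb E\mu_e.$$

**Lemma 5.5.** *On $14$ blocks, an online algorithm can accept a set $I$ such that the expectation of the accepted value plus $\mathrm{val}(a;I)$ is at least $\mathrm{OPT}+7U$.*

**Lemma 5.6.** *Given $a$ and $I$, an online algorithm on $O(\log\log\frac1\varepsilon)$ further blocks can add expected value at least $(1-\varepsilon)\mathrm{val}(a;I)-7\sum_e\mu_e$.*

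**Proof of Theorem 5.4.** Add the two guarantees and use $\mathbb E\,\mathrm{val}(a;I)\le\mathrm{OPT}$. The lower bound follows from Theorem 2.2. ∎

**Proof of Lemma 5.5.** Let $\mathrm{OPT}_t$ be the prophet's expected value on $t$ blocks. For $t\le14$, add block $t+1$ one buyer at a time. Adding a copy of $e$ with value $z$ to the current weights $w$ raises the optimum by $(z-\pi_w(e\mid\emptyset))^+$. Here $w$ is dominated by a maximum of $15$ blocks independent of $z$. Hence $\mathrm{OPT}_{t+1}-\mathrm{OPT}_t\ge U$, and
$$\mathrm{OPT}_{15}\ge\mathrm{OPT}+14U.$$

Condition on $a$. Let $Y$ be the coordinatewise maximum of $a$ and $14$ imaginary blocks. Adapting [21], define
$$\Phi(I)=\tfrac12\mathrm{val}(a;I)+\tfrac12\mathbb E_Y\mathrm{val}(Y;I),\qquad\pi(e\mid I)=\Phi(I)-\Phi(I+e).$$
Accept a copy of $e\notin\mathrm{span}(I)$ if its value exceeds the price $\pi(e\mid I)$, where $I$ is the set accepted so far.

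From now on let $I$ be the final set. The prices paid sum to $\Phi(\emptyset)-\Phi(I)$. Each value is independent of the price it faces, so replacing it by its imaginary counterpart preserves that buyer's expected utility. Prices only rise, and the price of $e$ is at least $a_e$. The expected total utility is therefore at least
$$\mathbb E\sum_{e\notin\mathrm{span}(I)}\big(Y_e-\pi(e\mid I)\big)^+\ \ge\ \mathbb E[\mathrm{val}(Y;I)-\Phi(I)]\ =\ \mathbb E[\Phi(I)-\mathrm{val}(a;I)].$$
For the inequality, restrict the sum to a set attaining $\mathrm{val}(Y;I)$ and apply (4).

So the accepted value plus $\mathrm{val}(a;I)$ is at least $\Phi(\emptyset)$ in expectation. Averaging over $a$ gives $\frac12(\mathrm{OPT}+\mathrm{OPT}_{15})\ge\mathrm{OPT}+7U$. ∎

**Proof of Lemma 5.6.** Let $H$ be a basis of $\mathcal M/I$ of maximum $a$-weight. Its elements are placeholders, which we replace by real buyers while keeping $I\cup H$ a basis.

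Run stages $r=0,1,\dots$ of $15$ blocks each, and put $\delta_r=2^{-(3/2)^r}$. In stage $r$, placeholder $h$ has threshold $\tau_h=a_h-\mu_h/\delta_r$. When a copy of $e$ arrives with value $z$, let $H(e)$ be the minimal subset of $H$ such that $I\cup H(e)$ spans $e$. If $H(e)$ is nonempty, let $h$ be a member of lowest threshold. If $\tau_h\le z$, accept the buyer and remove $h$ from $H$.

During a stage, the set
$$F_t=\mathrm{span}\big(I\cup\{h\in H:\tau_h>t\}\big)$$
only grows, for every $t$. Indeed, a removed placeholder $h$ is spanned by $I+e$ together with $H(e)-h$, and all members of $H(e)$ have threshold at least $\tau_h$. Moreover, once a buyer of value $z$ has been processed, her element lies in $F_z$.

If $h$ survives the stage, then $h\notin F_{\tau_h}$, because $I\cup H$ is independent. So $h$ is not spanned by the stage's buyers of value at least $\tau_h$. This means that $T_h<\tau_h$ for these $15$ blocks. By Markov's inequality, that has probability at most $\delta_r$.

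Thus $h$ reaches stage $r$ with probability at most $\delta_0\cdots\delta_{r-1}=4\delta_r^2$. If it is replaced there, we lose at most $\mu_h/\delta_r$ relative to $a_h$. Stop at the first $r$ with $4\delta_r^2\le\varepsilon$, which is $O(\log\log\frac1\varepsilon)$. Since $\delta_r\le2^{-1-r/2}$, the expected loss on $h$ is at most
$$4\mu_h\sum_{r\ge0}\delta_r+\varepsilon a_h\le7\mu_h+\varepsilon a_h.$$
Summing over the placeholders proves the lemma. ∎

## 6 Discussion and Future Work

Single items, matroids, matchings and XOS auctions share the prophet ratio $1/2$, but competition separates them. The first three approach the prophet at a doubly exponential rate. XOS and subadditive auctions approach it at an exponential rate.

We have not located the boundary between these two behaviors. For gross substitutes and for submodular valuations, our results place $k(\varepsilon)$ only between $\Omega(\log\log\frac1\varepsilon)$ and $O(\log\frac1\varepsilon)$.

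A second question concerns simplicity. Our prices for matchings may change after every arrival, whereas one price per block suffices for a single item [6]. Can one price per item and block achieve the doubly exponential rate for matchings?

## A Missing Proofs of Section 4

**Proof of Claim 4.3.** Let $r_{\mathcal W}(S)$ be the largest number of items of $S$ that can be matched to distinct lists containing them. This is the rank function of a transversal matroid. Let $P(\mathcal W)$ be its base polytope. Every point of $P(\mathcal W)$ lies in $[0,1]^m$ and satisfies part 1.

For each of the finitely many list profiles $\mathcal W$ of one block, choose $x(\mathcal W)\in P(\mathcal W)$ so as to minimize $\mathbb E\|x(\mathcal W)\|^2$ subject to part 3. This program is feasible. To see this, take the items that the prophet matches to buyers who list them, extend them to a basis, and average its incidence vector given $\mathcal W$.

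The program is convex with linear constraints, so the constraints of part 3 have Lagrange multipliers $2\alpha_j$. Set $\alpha_j=0$ for rich items. The optimal $x(\mathcal W)$ then minimizes $\|x-\alpha\|^2$ over $P(\mathcal W)$. We define $x(\mathcal W)$ by this projection for every collection $\mathcal W$.

It remains to prove part 2. Let $r,x$ and $r',x'$ be the rank functions and projections before and after adding a list. The sum of the coordinates is the total rank, which increases by at most $1$.

We have $r'(S)=r(S)+1$ exactly when the new list contains some $j\in S$ with $r(S-j)=r(S)$. This property passes to supersets of $S$. So $r'-r$ is nondecreasing.

Suppose $x'_j<x_j$ for some $j$. Put
$$t=x'_j-\alpha_j,\qquad S=\{h:x_h-\alpha_h\le t\},\qquad S'=\{h:x'_h-\alpha_h\le t\}.$$
The projection $x$ minimizes the linear function with coefficients $x-\alpha$ over its base polytope. By the greedy algorithm, $x(S)=r(S)$. Likewise $x'(S')=r'(S')$. Therefore
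$$\begin{aligned}x(S'\setminus S)&\le r(S\cup S')-r(S)\le r(S')-r(S\cap S')\\&\le r'(S')-r'(S\cap S')\le x'(S'\setminus S).\end{aligned}$$
But $S'\setminus S$ contains $j$, and $x'_h<x_h$ for every $h$ in this set. This is a contradiction. ∎

**Proof of Claim 4.4.** First let $h,h'$ be i.i.d. with values in an interval of length $1$. We show that
$$\mathbb E\,e^{\min(h,h')}\le e^{\mathbb Eh}. \tag{5}$$
Shift the interval to $[0,1]$. Put $G(t)=\Pr[h>t]$ and $\Gamma(t)=\int_0^tG$, so that $\Gamma(t)\ge tG(t)$. For $t\le1$ we have $G\le e^{-(1-G)}\le e^{-t(1-G)}$. Hence $e^tG(t)\le e^{\Gamma(t)}$, and
$$\mathbb E\,e^{\min(h,h')}=1+\int_0^1e^tG(t)^2\,dt\le1+\int_0^1G(t)e^{\Gamma(t)}\,dt=e^{\mathbb Eh}.$$

Now go through the buyers in order, and keep one of the two copies of each buyer's list. Let $M_i$ be the expectation of $f$ when the first $i$ lists are the kept ones and the others are drawn fresh. At step $i$, keep the copy that gives the smaller $M_i$.

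Changing one list changes $f$ by at most $1$, because both values lie within $1$ below the value without that list. Given the earlier steps, the two candidates for $M_i$ are thus i.i.d. in an interval of length $1$, with mean $M_{i-1}$. By (5), $\mathbb E\,e^{M_i}\le\mathbb E\,e^{M_{i-1}}$.

Finally, $M_0=\mathbb Ef(\mathcal W)$, and $f(\mathcal W\cup\mathcal W')\le M_n$ by monotonicity. ∎

## B Missing Proof of Section 5

**Proof of Claim 5.3.** Let $V$ bound all values, and fix $\eta>0$. Sell the items by simultaneous first-price auctions. Bids are multiples of $\eta$ in $[0,V+2\eta]$, and ties are broken by a fixed order. This finite Bayesian game has a mixed equilibrium.

No equilibrium bid exceeds $V$. Otherwise, the largest bid made on some item would exceed $V$ and would win with positive probability for some bidder. She would gain by lowering it to zero.

Let $P_j$ be the expected price of item $j$, and let $b$ be the vector of highest bids that buyer $i$ faces. She may deviate as follows. She draws $S_i$ given $u_i$, draws an independent copy $b'$ of $b$, and bids $b'_j+\eta$ on $S_i$ and zero elsewhere.

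She then wins at least $\{j\in S_i:b'_j\ge b_j\}$. Given $(u_i,S_i)$, this set has the same distribution as $\{j\in S_i:b_j\ge b'_j\}$, and the two sets cover $S_i$. By subadditivity, her equilibrium utility is at least
$$\tfrac12\mathbb E\,u_i(S_i)-\sum_j\Pr[j\in S_i]\,(P_j+\eta).$$
Sum over the buyers and add the revenue $\sum_jP_j$. The equilibrium welfare is at least $\frac12\sum_i\mathbb E\,u_i(S_i)-m\eta$. The expected maximum welfare is no smaller, and letting $\eta\to0$ proves the claim. ∎
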